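# Quark antenna in evolving anisotropic QCD matter at finite $N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The azimuth and spins of a $q\bar q$ pair produced by a gluon record the anisotropy of the matter it crosses. This effect has been computed for a static medium, at large $N_c$, with the branching confined to the medium. Within the harmonic approximation we lift all three restrictions. For an arbitrary time dependent tensor $\hat q_{ij}(t)$ we obtain the spin dependent spectrum at finite $N_c$ as a series of explicit Gaussian terms. We prove that it converges geometrically, with ratio at most $1/(N_c^2-3)$, whatever the length, density or anisotropy of the medium. For two momentum weighted spin asymmetries all higher terms vanish, which gives exact sum rules. In particular, for massless quarks in a long static medium, the weighted helicity harmonic grows at a rate exactly proportional to $\hat q_y-\hat q_x$ and independent of the gluon energy.

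## 1 Introduction

The matter formed in a heavy ion collision starts far from equilibrium, and its anisotropy changes quickly while jets cross it [1]. A simple description lets the jet quenching parameter depend on the transverse direction [2]. Using it in the BDMPS-Z formalism [3], Barata, Salgado and Silva [4,5] found that the $g\to q\bar q$ spectrum acquires an azimuthal modulation correlated with the quark spin. Their result holds for constant $\hat q_x,\hat q_y$, at large $N_c$, with both vertices inside the medium. Related work treats isotropic heavy quark production [6], spin correlations between successive splittings [7] and energy loss in anisotropic plasmas [8].

The obstacle at finite $N_c$ is the four body average that describes the pair after its formation [9]. At large $N_c$ it has been evaluated analytically in the harmonic approximation, including its non-factorizable part [10]. At finite $N_c$ it obeys coupled evolution equations. These have been solved numerically for isotropic matter and summed spins, first for $\gamma\to q\bar q$ [11] and recently for all QCD splittings with realistic potentials [12]. Similar singlet–octet equations arise in open quantum system treatments of a dipole [13].

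In this work we solve these equations analytically for $g\to q\bar q$ in the harmonic approximation. We keep the quark mass, the spins and all vertex positions, and allow any $\hat q_{ij}(t)$. The solution is the series (12), with the error bound (14). The result of [4] is the static, large-$N_c$ limit of its first term. We then derive the exact sum rules (25)–(27). To our knowledge, neither a convergent analytic solution at finite $N_c$ nor these sum rules have been given before.

## 2 Quark pair production in an evolving anisotropic medium at finite $N_c$

An unpolarized gluon of light-cone energy $q_0^+$ is created at $t\equiv x^+=0$. It branches into a quark and an antiquark of mass $m$, with energy fractions $z$ and $\bar z=1-z$. We integrate over their total transverse momentum and keep $\boldsymbol P=\bar z\boldsymbol p_1-z\boldsymbol p_2$, whose azimuth is $\phi$. We take $N_c\ge3$ and write

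$$\omega=z\bar zq_0^+,\qquad p=z^2+\bar z^2,\qquad \xi=1/N_c^2 .$$

As in [4], the background field is Gaussian, local in time and transversely homogeneous. Averaging over it damps any overall color singlet set of lines at the rate

$$\mathbb V=-\frac1{N_c}\sum_{i<j}T_i\cdot T_j\,v(\boldsymbol x_i-\boldsymbol x_j),\qquad v(\boldsymbol r)=\tfrac14\,\boldsymbol r\cdot\hat q(t)\,\boldsymbol r . \tag{1}$$

The symmetric matrix $\hat q(t)\ge0$ is bounded, piecewise smooth and zero for $t>L$. Its axes may rotate.

**Spin structure:** For a gluon of linear polarization $i$, the light-cone vertex between two-component spinors is proportional to [14]

$$\Gamma^i=(1-2z)P_i+i\epsilon_{ji}P_j\sigma_3+m\,\sigma_i\sigma_3 .$$

Eikonal scattering does not act on spin. Every amplitude is therefore a combination of three scalar amplitudes $\Psi_a$, $a=0,x,y$, with vertices

$$j_a=(1,P_x,P_y)_a\,e^{-P^2/2\Lambda^2}.$$

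The hard scale $\Lambda$ cuts off the vacuum logarithm in the total yield, and $\Lambda\to\infty$ gives the pointlike vertex.

The spin state of the pair is determined by $W_{ab}(\boldsymbol P)=\langle\Psi_a\Psi_b^*\rangle$. We normalize it so that in vacuum $W_{ab}=\chi_a\chi_b$, with $\chi_a=j_a/(P^2+m^2)$. Expanding $\sum_i\Gamma^i\Gamma^{i\dagger}$ gives the spectrum for a quark with spin along the unit vector $(h_x,h_y,h)$:

$$\frac{dN^{\boldsymbol h}}{dz\,d^2\boldsymbol P}=\frac{\alpha_sT_F}{4\pi^2}\Big[p\,(W_{xx}+W_{yy})+m^2W_{00}-2h(1-2z)\,\mathrm{Im}W_{xy}-2\bar zm\,\epsilon_{jk}h_k\,\mathrm{Im}W_{j0}\Big]. \tag{2}$$

**Evolution equations:** In a homogeneous medium, integrating over the overall position makes the separation between the centers of energy of the amplitude and its conjugate constant in time. Integrating over the total momentum sets this separation to zero [9,10]. We can thus place the gluon at the origin and the pair at $\boldsymbol x_1=\bar z\boldsymbol u$, $\boldsymbol x_2=-z\boldsymbol u$. In the conjugate amplitude, $\boldsymbol u$ is replaced by $\bar{\boldsymbol u}$.

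Between the two vertices there is one color state. Its rate is $\frac12[v(z\boldsymbol u)+v(\bar z\boldsymbol u)-\xi v(\boldsymbol u)]=\kappa_3v(\boldsymbol u)$, with $\kappa_3=(p-\xi)/2$. Let $\psi_a(t,\boldsymbol u)$ be the averaged overlap of the pair with the unsplit gluon. It vanishes at $t=0$, and it feeds the density matrix of the pair through a source $F$:

$$i\partial_t\psi_a=\Big[\frac{P^2+m^2}{2\omega}-i\kappa_3v\Big]\psi_a+\frac{j_a}{2\omega},\qquad F_{ab}=\frac{i}{2\omega}\big(\psi_aj_b^\dagger-j_a\psi_b^\dagger\big). \tag{3}$$

After the second vertex there are two color structures, $\mathbb I=\delta_{1\bar1}\delta_{2\bar2}$ and $\mathbb S=\delta_{12}\delta_{\bar1\bar2}$. With $v_{ij}=v(\boldsymbol x_i-\boldsymbol x_j)$, define $v_I=v_{1\bar1}+v_{2\bar2}$, $v_S=v_{12}+v_{\bar1\bar2}$ and $v_\times=v_{1\bar2}+v_{2\bar1}$. The Fierz identity gives

$$\mathbb V\,\mathbb I=\frac{1-\xi}2\,v_I\,\mathbb I+\frac{v_S-v_\times}{2N_c}\Big(\mathbb S-\frac{\mathbb I}{N_c}\Big), \tag{4}$$

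and the same relation with $(\mathbb I,v_I)\leftrightarrow(\mathbb S,v_S)$. In terms of $\boldsymbol X=(\boldsymbol u+\bar{\boldsymbol u})/2$ and $\boldsymbol\Delta=\boldsymbol u-\bar{\boldsymbol u}$,

$$v_I=p\,v(\boldsymbol\Delta),\qquad v_S-v_\times=2z\bar z\,v(\boldsymbol\Delta),\qquad v_S=2v(\boldsymbol X)+\tfrac12v(\boldsymbol\Delta).$$

We use the basis formed by $\mathbb I$ and $\mathbb O=\mathbb I-N_c\mathbb S=2N_cT_1\cdot T_2$, in which

$$\mathbb V\,\mathbb I=\kappa_Rv(\boldsymbol\Delta)\,(\mathbb I-\mu_R\mathbb O),\qquad \mathbb V\,\mathbb O=v(\boldsymbol X)\,\mathbb O+\kappa_Cv(\boldsymbol\Delta)\,(\mathbb O-\mu_C\mathbb I). \tag{5}$$

All four constants are positive:

$$\kappa_R=\frac{(1-\xi)p}2,\qquad \kappa_C=\frac14-\frac\xi2-\xi z\bar z,\qquad \mu_R=\frac{\xi z\bar z}{\kappa_R},\qquad \mu_C=\frac{(1-\xi)z\bar z}{\kappa_C}. \tag{6}$$

Let $R_{ab}(t;\boldsymbol u,\bar{\boldsymbol u})$ and $C_{ab}(t;\boldsymbol u,\bar{\boldsymbol u})$ be the color traces of the density matrix of the pair with $\mathbb I$ and $\mathbb O$. The pair is created as an octet, on which $\mathbb O=1$, so both have the source $F$. Define $\tilde R(t,\boldsymbol K,\boldsymbol\Delta)=\int d^2\boldsymbol X\,e^{-i\boldsymbol K\cdot\boldsymbol X}R$, and likewise for other kernels. Then

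$$\begin{aligned}
\Big[\partial_t+\frac{\boldsymbol K\cdot\nabla_\Delta}{\omega}\Big]\tilde R&=\tilde F-\kappa_Rv(\boldsymbol\Delta)\,(\tilde R-\mu_R\tilde C),\\
\Big[\partial_t+\frac{\boldsymbol K\cdot\nabla_\Delta}{\omega}-\frac14\nabla_K\cdot\hat q\,\nabla_K\Big]\tilde C&=\tilde F-\kappa_Cv(\boldsymbol\Delta)\,(\tilde C-\mu_C\tilde R),
\end{aligned} \tag{7}$$

with zero initial data.

For $t>L$ the momentum diagonal of $F_{ab}$ equals $\partial_t(\psi_a\psi_b^*)$. When the vertex is switched off adiabatically, $\psi_a$ tends to $\psi_a(L)+\chi_a$ up to a common phase. Hence

$$W_{ab}(\boldsymbol P)=\int d^2\boldsymbol\Delta\,e^{-i\boldsymbol P\cdot\boldsymbol\Delta}\tilde R_{ab}(L,0,\boldsymbol\Delta)+\psi_a(L,\boldsymbol P)\chi_b+\chi_a\psi_b^*(L,\boldsymbol P)+\chi_a\chi_b . \tag{8}$$

Only the first term involves the four body average.

**Convergent solution:** The mixing terms in (7) are unbounded, so the smallness of $\xi$ does not by itself justify expanding in them. However, they contain the same function $v(\boldsymbol\Delta)$ as the damping terms, and this is enough to control the expansion.

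Write $Z=(\boldsymbol K,\boldsymbol\Delta)$ and follow a path $Z_s$ backwards from $Z_t=Z$, with $d\boldsymbol\Delta_s/ds=\boldsymbol K_s/\omega$. In channel $c=R$, $\boldsymbol K_s$ is constant. In channel $c=C$, it is a Brownian motion whose increments have covariance $\hat q(s)|ds|/2$. By the Feynman–Kac formula, the Green operators of (7) without mixing are

$$(G_cf)(t,Z)=\mathbb E\int_0^tds\;e^{-\kappa_c\int_s^tds'\,v(\boldsymbol\Delta_{s'})}f(s,Z_s). \tag{9}$$

Define $T_cf=G_c(\kappa_cvf)$. On each path the weight multiplying $f$ is nonnegative and is a total derivative in $s$. Therefore

$$|T_cf(t,Z)|\le\mathbb E\Big[1-e^{-\kappa_c\int_0^tv}\Big]\sup_{s\le t,\,Z'}|f(s,Z')|\le\sup|f| . \tag{10}$$

The kernel $R_{ab}$ is an average of an amplitude times its conjugate, so it is positive. The transform $\tilde R$ is its trace with a unitary displacement operator. The Cauchy–Schwarz inequality then gives, for $t\le L$,

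$$|\tilde R_{ab}|\le\sqrt{\mathcal N_a\mathcal N_b},\qquad \mathcal N_a=\max_{t\le L}\mathrm{Tr}\,R_{aa}(t)=\max_{t\le L}\int_0^tds\,\tilde F_{aa}(s,0).$$

The last equality follows from (7) at $Z=0$, so the inclusive yields $\mathcal N_a$ require only the three body solution. Since $\mathbb O$ is a finite matrix, $\tilde C$ is also bounded. We may thus apply (9) to (7) and obtain

$$\tilde R=G_R\tilde F+\mu_RT_R\tilde C,\qquad \tilde C=G_C\tilde F+\mu_CT_C\tilde R . \tag{11}$$

Iterating,

$$\begin{gathered}
\tilde R=\sum_{n\ge0}\tilde R^{(n)},\qquad \tilde R^{(0)}=G_R\tilde F,\qquad \tilde R^{(1)}=\mu_RT_RG_C\tilde F,\qquad \tilde R^{(n+2)}=\theta\,T_RT_C\tilde R^{(n)},\\
\theta=\mu_R\mu_C=\frac{8z^2\bar z^2}{(z^2+\bar z^2)(N_c^2-2-4z\bar z)}\le\frac1{N_c^2-3}.
\end{gathered} \tag{12}$$

After $2k$ and $2k+1$ terms, the remainders are exactly

$$(\theta T_RT_C)^k\tilde R\qquad\text{and}\qquad\mu_R(\theta T_RT_C)^kT_R\tilde C . \tag{13}$$

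By (10), the first is at most $\theta^k\sqrt{\mathcal N_a\mathcal N_b}$. For the second we want a bound on $\tilde C$ that does not grow with $N_c$.

Set $R'=R-\psi\psi^\dagger$ and $C'=C-\psi\psi^\dagger$. The kernel $R'$ is positive, because $\psi$ is the projection of the pair amplitude on the normalized gluon state, in the inner product that includes the medium average. From (6),

$$\kappa_R(1-\mu_R)=\kappa_3,\qquad \kappa_C(1-\mu_C)=\kappa_3-\tfrac14 .$$

Together with (3), these identities show that $R'$ and $C'$ obey (7) with the sources $\Xi$ and $-\nu\Xi$ respectively, where

$$\Xi_{ab}=\frac{\kappa_3}2\,(\boldsymbol u\cdot\hat q\,\bar{\boldsymbol u})\,\psi_a(\boldsymbol u)\psi_b^*(\bar{\boldsymbol u}),\qquad\nu=\frac1{2\kappa_3}-1 .$$

The kernel $\Xi$ is positive, so $\mathcal N'_a(t)\equiv\mathrm{Tr}R'_{aa}=\int_0^t\mathrm{Tr}\,\Xi_{aa}$ is nondecreasing. The equation $\tilde C'=-\nu G_C\tilde\Xi+\mu_CT_C\tilde R'$ then gives $|\tilde C'_{ab}|\le(\nu+\mu_C)\sqrt{\mathcal N'_a\mathcal N'_b}$. We add back $\psi\psi^\dagger$ and use $\|\psi_a\|^2+\mathcal N'_a\le\mathcal N_a$ to find

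$$|\tilde C_{ab}|\le c_0\sqrt{\mathcal N_a\mathcal N_b},\qquad c_0=\max(1,\nu+\mu_C)\le\tfrac{61}{21}.$$

Finally, the leftmost operator in (13) is $T_R$, whose paths are constant at $\boldsymbol K=0$. For every $M\ge1$ we conclude that

$$\boxed{\;\Big|\tilde R_{ab}-\sum_{n<M}\tilde R^{(n)}_{ab}\Big|(L,0,\boldsymbol\Delta)\le\eta_M\sqrt{\mathcal N_a\mathcal N_b}\,\Big(1-e^{-Q^2\Delta^2/4}\Big),\;} \tag{14}$$

where $\eta_{2k}=\theta^k$, $\eta_{2k+1}=c_0\mu_R\theta^k$, and $Q^2$ is the largest eigenvalue of $\kappa_R\int_0^L\hat q\,dt$. The numbers $\eta_M$ depend only on $z$ and $N_c$.

**Explicit terms:** Let the $2\times2$ matrix $\mathsf S(t,s)$ solve

$$\ddot{\mathsf S}=\frac{i\kappa_3}{2\omega}\,\hat q(t)\,\mathsf S,\qquad \mathsf S(s,s)=\tau_0\equiv-\frac{i\omega}{\Lambda^2},\qquad \dot{\mathsf S}(s,s)=1,$$

where a dot denotes $\partial_t$. Set $\mathsf A=\dot{\mathsf S}\mathsf S^{-1}$, which is symmetric, and $\tau=t-s$. Direct substitution shows that (3) is solved by

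$$\psi_a=-\frac i{2\omega}\int_0^tds\,(1,\omega\mathsf S^{-1}\boldsymbol u)_a\,g(\boldsymbol u),\qquad g(\boldsymbol u)=\frac{\omega\,e^{-im^2\tau/2\omega}}{2\pi i\sqrt{\det\mathsf S}}\,e^{\frac{i\omega}2\boldsymbol u\cdot\mathsf A\boldsymbol u}. \tag{15}$$

Square roots are continued from $t=s$. With $\mathsf E=(1+\tau_0\mathsf A)^{-1}$ and $\boldsymbol k=\omega\mathsf A\boldsymbol\Delta-\boldsymbol K$, one Gaussian integral gives

$$\begin{aligned}
\tilde F_{ab}(t,Z)&=\frac1{4\omega^2}\int_0^tds\,\big[Y_{ab}(Z)+Y^*_{ba}(-Z)\big],\\
Y_{ab}&=g(\boldsymbol\Delta)\sqrt{\det\mathsf E}\;e^{-\frac i2\boldsymbol K\cdot\boldsymbol\Delta-\frac{\boldsymbol k\cdot\mathsf E\boldsymbol k}{2\Lambda^2}}\Big[\big(1,\mathsf S^{-1}(\omega\boldsymbol\Delta-\tau_0\mathsf E\boldsymbol k)\big)_a(1,\mathsf E\boldsymbol k)_b-i\omega(\mathsf S^{-1}\mathsf E)_{ab}\Big].
\end{aligned} \tag{16}$$

Entries of $2\times2$ matrices are understood to vanish if $a$ or $b$ is $0$. At $Z=0$ the strongest singularity is $(\tau+2\tau_0)^{-2}$, so $\mathcal N_a$ grows at most as $\ln\Lambda$, as in vacuum.

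The term $\tilde R^{(n)}$ has its source at $t_0$ and changes channel at $t_1<\dots<t_n$, with channel $R$ on $(t_n,L)$. We generate the factor $v$ at each $t_j$ by differentiating $e^{-\lambda_jv}$. The weighted distribution of the path at any time is then Gaussian, with total weight $w$, mean $\bar Z$ and covariance $\Sigma$. Taking these quantities at $t_0$,

$$\tilde R^{(n)}(L,0,\boldsymbol\Delta)=\xi^{\lceil n/2\rceil}(1-\xi)^{\lfloor n/2\rfloor}(z\bar z)^n\!\!\int\limits_{0<t_0<\dots<t_n<L}\prod_{j=1}^n(-\partial_{\lambda_j})\Big[w\,e^{\frac12\nabla_Z\cdot\Sigma\nabla_Z}\tilde F(t_0,Z)\Big|_{Z=\bar Z}\Big]_{\lambda=0}. \tag{17}$$

To find them, note that multiplying a Gaussian by $e^{-Z\cdot UZ/2}$ acts as

$$(\Sigma,\bar Z)\to(1+\Sigma U)^{-1}(\Sigma,\bar Z),\qquad w\to w\,\frac{e^{-\frac12\bar Z\cdot U(1+\Sigma U)^{-1}\bar Z}}{\sqrt{\det(1+\Sigma U)}} . \tag{18}$$

We start at $t=L$ with $w=1$, $\bar Z=(0,\boldsymbol\Delta)$ and $\Sigma=0$. At each $t_j$ with $j\ge1$ we apply (18) with $U=\mathrm{diag}(0,\lambda_j\hat q/2)$. Between these times, transport, diffusion and the infinitesimal form of (18) give the standard Riccati system

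$$-\dot\Sigma=D-J\Sigma-\Sigma J^T-\Sigma U\Sigma,\qquad \dot{\bar Z}=(J+\Sigma U)\bar Z,\qquad \frac{\dot w}w=\tfrac12\big(\bar Z\cdot U\bar Z+\mathrm{tr}\,U\Sigma\big). \tag{19}$$

Here $J(\boldsymbol K,\boldsymbol\Delta)=(0,\boldsymbol K/\omega)$ and $U=\mathrm{diag}(0,\kappa_c\hat q/2)$. The diffusion matrix $D$ is $\mathrm{diag}(\hat q/2,0)$ in channel $C$ and zero in channel $R$.

Since $Y$ is a Gaussian times a quadratic polynomial, the last average in (17) is one more use of (18), followed by a Wick contraction. The $n$-th term is thus an $(n+2)$-fold time integral of polynomials times Gaussians in $\boldsymbol\Delta$, whose Fourier transforms are elementary.

For $\Lambda\to\infty$, and with $\mathsf B=\mathsf A+\frac{i\kappa_R}{2\omega}\int_t^L\hat q$, the $n=0$ term of (8) is

$$\frac1{4\omega^2}\int\limits_{0<s<t<L}\frac{e^{-\frac i{2\omega}(\boldsymbol P\cdot\mathsf B^{-1}\boldsymbol P+m^2\tau)}}{\sqrt{\det\mathsf S\det\mathsf B}}\Big[(1,\mathsf S^{-1}\mathsf B^{-1}\boldsymbol P)_a(1,\mathsf A\mathsf B^{-1}\boldsymbol P)_b-i\omega\big(\mathsf S^{-1}(1-\mathsf B^{-1}\mathsf A)\big)_{ab}\Big]+\text{h.c.} \tag{20}$$

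The terms of (8) with a vertex outside the medium follow from the Fourier transform of (15),

$$\psi_a(t,\boldsymbol P)=-\frac i{2\omega}\int_0^tds\,\frac{(1,\dot{\mathsf S}^{-1}\boldsymbol P)_a}{\sqrt{\det\dot{\mathsf S}}}\,e^{-\frac i{2\omega}(\boldsymbol P\cdot\mathsf A^{-1}\boldsymbol P+m^2\tau)}. \tag{21}$$

For a static medium at $\xi=0$, the matrices $\mathsf S^{-1}$, $\mathsf A$ and $\mathsf B$ are diagonal, with entries $2ic_{1i}$, $c_{2i}$ and $-c_{3i}$ in the notation of [4]. Inserting (20) in (2) and integrating over $|\boldsymbol P|$ reproduces Eq. (6) of [4] term by term, up to an overall factor of 2. Our normalization agrees with that of [10,12].

## 3 Jet observables

**Fourier decomposition:** Suppose that $\boldsymbol P$ is measured with a Gaussian resolution $\sigma$, which multiplies $\tilde R$ by $e^{-\sigma^2\Delta^2/4}$. For $l\ge1$ and $\boldsymbol\Delta\ne0$, the kernel $\int\frac{d^2\boldsymbol P}{(2\pi)^2}e^{il\phi-i\boldsymbol P\cdot\boldsymbol\Delta}$ has modulus $l/(2\pi\Delta^2)$. Integrating (14) against it bounds the error $\delta W$ made by keeping $M$ terms:

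$$\Big|\int\frac{d^2\boldsymbol P}{(2\pi)^2}\,e^{il\phi}\,\delta W_{ab}\Big|\le\frac l2\,\eta_M\sqrt{\mathcal N_a\mathcal N_b}\;\ln\Big(1+\frac{Q^2}{\sigma^2}\Big). \tag{22}$$

The total yield has no truncation error, since (14) vanishes at $\boldsymbol\Delta=0$. Through (2), Eq. (22) therefore controls the harmonics $v_{2n}$ and $w_{2n}^{(h)}$ of [4] at any finite resolution.

For $N_c=3$, every two further terms reduce the bound by a factor of at least 6. At $z=0.4$ one has $\theta<0.15$. At $z=0.1$ one has $\theta<0.012$, and already $\eta_1<0.028$.

**Helicity sum rule:** As is familiar from transverse momentum dependent distributions [15], asymmetries simplify when weighted by powers of the momentum. Let $f(\boldsymbol P)$ be a polynomial with $\hat q_{ij}(t)\partial_i\partial_jf=0$ at all times. In momentum space, $v(\boldsymbol\Delta)$ acts as $-\frac14\hat q_{ij}\partial_i\partial_j$. We take the first line of (7) at $\boldsymbol K=0$ and integrate it against $f$. After integration by parts both the damping and the mixing drop out, so that

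$$\int d^2\boldsymbol P\,f\,W_{ab}=\int_0^\infty dt\int d^2\boldsymbol P\,f\,F_{ab}(t;\boldsymbol P,\boldsymbol P). \tag{23}$$

Such moments are exactly independent of the color evolution of the pair. We define them at finite $\Lambda$ and take $\Lambda\to\infty$ last.

For $\hat q=\mathrm{diag}(\hat q_x(t),\hat q_y(t))$ we may choose $f=2P_xP_y$. This gives the weighted counterpart of $w_2^{(h)}$ for helicity $h=\pm1$,

$$\mathcal H_h=\int d^2\boldsymbol P\;P^2\sin2\phi\;\frac{dN^h}{dz\,d^2\boldsymbol P}.$$

By reflection symmetry, only $\mathrm{Im}W_{xy}$ contributes. The matrix $\mathsf S$ is now diagonal, with entries $S_k$. We insert (21) in (23) and set $\bar S_k=S_k+\tau_0\dot S_k$. The Gaussian in $\boldsymbol P$ has integral $\omega/(2\pi i\sqrt{\bar S_x\bar S_y})$ with the measure $d^2\boldsymbol P/(2\pi)^2$, and variances $-i\omega\dot S_k/\bar S_k$. The $xy$ and $yx$ entries differ only by their factors $1/\dot S_x$ and $1/\dot S_y$. Their difference gives

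$$\mathcal H_h=h(1-2z)\,\alpha_sT_F\,\frac\omega{2\pi}\,\mathrm{Re}\int_0^Lds\int_s^\infty dt\;e^{-im^2\tau/2\omega}\,\frac{\dot S_x-\dot S_y}{(\bar S_x\bar S_y)^{3/2}} . \tag{24}$$

The limit $\Lambda\to\infty$ leaves a contact term at $\tau=0$, of the kind met in overlapping emissions [16]. At small $\tau$ the integrand is

$$\frac{ib\,\tau}{(\tau+2\tau_0)^2},\qquad b=\frac{\kappa_3\,[\hat q_x(s)-\hat q_y(s)]}{4\omega},$$

plus a remainder that is integrable uniformly in $\Lambda$. The integral of this term up to a small fixed $\delta$ tends to $ib[\ln(\delta/2\tau_0)-1]$. Since $\tau_0$ is negative imaginary, the real part is $-\pi b/2$. We obtain

$$\boxed{\;\mathcal H_h=h(1-2z)\,\alpha_sT_F\left\{\frac{\kappa_3}{16}\int_0^Ldt\,(\hat q_y-\hat q_x)+\frac\omega{2\pi}\int_0^Lds\int_s^\infty dt\;\mathrm{Re}\left[e^{-im^2\tau/2\omega}\frac{\dot S_x-\dot S_y}{(S_xS_y)^{3/2}}\right]\right\},\;} \tag{25}$$

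where now $\tau_0=0$. This is exact in $N_c$, in the mass and in the anisotropy.

The contact term can be checked in two ways. For $m\to\infty$, the inner integral tends to $b\int_0^\infty d\tau\,\sin(m^2\tau/2\omega)/\tau=\pi b/2$. This cancels the contact term, so heavy quarks decouple.

For the second check, take $m=0$ and $\Lambda=\infty$ from the start, and a thin slab $dt$ at time $t$ with $\hat q_y=0$. Equations (3) and (8) give

$$\mathrm{Im}W_{xy}=\tfrac14\kappa_3\hat q_xdt\;\mathrm{Im}\big(\chi_y\partial_{P_x}^2\psi_x-\chi_x\partial_{P_x}^2\psi_y\big),\qquad\psi_i=\chi_i\big(e^{-iP^2t/2\omega}-1\big).$$

Integrating by parts, with a smooth cutoff on the oscillating tail,

$$\int\frac{d^2\boldsymbol P}{(2\pi)^2}P_xP_y\,\mathrm{Im}W_{xy}=\frac{\kappa_3\hat q_xdt}4\int\frac{d^2\boldsymbol P}{(2\pi)^2}\frac{\sin(P^2t/2\omega)}{2P^2}=\frac{\kappa_3\hat q_xdt}{64}.$$

Through (2) this reproduces the first term of (25). The second term vanishes at this order, because the quantity in square brackets is imaginary.

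**Long static medium:** Let $m=0$ and let $\hat q_x,\hat q_y>0$ be constant. Inside the medium $S_k=\sin(\Omega_k\tau)/\Omega_k$, with $\Omega_k=e^{-i\pi/4}\sqrt{\kappa_3\hat q_k/2\omega}$. Outside, $S_k$ is linear in $t$, and the part $t>L$ of the inner integral in (25) is the real part of

$$\frac{2(\dot S_x-\dot S_y)}{\sqrt{S_xS_y}\,\Big(\sqrt{S_x\dot S_y}+\sqrt{S_y\dot S_x}\Big)^2}\Bigg|_{t=L}.$$

This is exponentially small in $L-s$. Up to such terms, the inner integral takes its infinite medium value

$$\lim_{\delta\to0}\mathrm{Re}\int_\delta^\infty d\tau\,\frac{\cos\Omega_x\tau-\cos\Omega_y\tau}{(S_xS_y)^{3/2}} .$$

Away from the origin, the integrand is analytic in the sector $-\pi/4\le\arg\tau\le0$, and it decays exponentially there. We rotate the contour to $\tau=e^{-i\pi/4}y$. On this ray the cosines are real and $S_k=e^{-i\pi/4}\sinh(|\Omega_k|y)/|\Omega_k|$, so the integral along the ray is purely imaginary.

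The real part comes entirely from the small arc at the origin. There the integrand is $ib/\tau$, and the arc contributes $\pi b/4$, which cancels half of the contact term. For $L\to\infty$ we find

$$\boxed{\;\mathcal H_h=\frac{\alpha_sT_F}{64}\,h\,(1-2z)\Big(z^2+\bar z^2-\frac1{N_c^2}\Big)(\hat q_y-\hat q_x)\,L+\mathcal O(L^0).\;} \tag{26}$$

No expansion in the anisotropy has been made. The coefficient $w_2^{(h)}$ of [4] is not monotonic in the anisotropy, so its value need not determine the anisotropy uniquely. The slope in (26) is exactly linear in $\hat q_y-\hat q_x$, and depends neither on $\hat q_x+\hat q_y$ nor on the gluon energy.

**Transverse polarization:** A linear weight $f=P_k$ satisfies the condition for (23) for every $\hat q_{ij}(t)$, even with rotating axes. By the symmetry $\boldsymbol P\to-\boldsymbol P$, it selects the last term of (2). The moments of the source are derivatives of (15) at $\boldsymbol u=0$:

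$$-i\partial_k\big[\omega(\mathsf S^{-1}\boldsymbol u)_j\,g\big]_0=-i\omega(\mathsf S^{-1})_{jk}\,g(0),\qquad -\partial_k\partial_jg\big|_0=-i\omega\mathsf A_{jk}\,g(0).$$

Their difference enters $\mathrm{Im}W_{j0}$. At finite $\Lambda$ the corresponding difference is $\mathcal O(\tau/|\tau+2\tau_0|)$ for small $\tau$, so there is no contact term. For a quark polarized in the transverse plane,

$$\int d^2\boldsymbol P\,P_k\frac{dN^{\boldsymbol h}}{dz\,d^2\boldsymbol P}=-\frac{\alpha_sT_F}{4\pi}\,\bar zm\,\epsilon_{jl}h_l\;\mathrm{Im}\int_0^Lds\int_s^\infty dt\;e^{-im^2\tau/2\omega}\,\frac{(\mathsf A-\mathsf S^{-1})_{jk}}{\sqrt{\det\mathsf S}} . \tag{27}$$

This too is exact in $N_c$, which enters only through $\kappa_3$.

## 4 Conclusions

We have obtained the spin dependent $g\to q\bar q$ spectrum at finite $N_c$ for an arbitrary time dependent jet quenching tensor, including branchings outside the medium. It is a series of Gaussian terms whose convergence ratio is at most $1/6$ in QCD. The weighted helicity harmonic and the weighted transverse polarization require no truncation, and in a long static medium the former measures $\hat q_y-\hat q_x$ directly.

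These results hold at leading order in $\alpha_s$, for a transversely homogeneous medium with correlations local in time. Unlike the isotropic numerical solution of [12], they rely on the harmonic approximation. The truncation error is bounded relative to the inclusive yield, which contains the vacuum logarithm of $\Lambda$, so a small harmonic may need more terms to reach a given relative accuracy. The effect of rare hard scatterings on (26) remains to be determined.
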